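# Charging law and speed limit of the Dicke-Ising quantum battery for long ion chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fast charging of a chain of $N$ interacting ions by one mechanical oscillator is solved analytically for large $N$, with an error bound and with all counter-rotating wave terms retained. The charging energy is an average over the solutions of the equation $\theta''''=\sin\theta$. The counter-rotating terms, which were found to restrain the charging of five ions, have the opposite effect in a long chain. Every fixed oscillator state, including the vacuum, produces an extensive ergotropy in a time of order $N^{-1/4}\ln N$. A coherent state inverts the chain completely if its phonon number diverges, however slowly. A speed limit is proved for the fully quantized oscillator and arbitrary modulation of the coupling, and a single quench attains it to leading order. These asymptotic results assume normal ground-state fluctuations, which are established for gapped chains. Without this assumption, the charging energy and the ergotropy are shown to differ at all times by at most a constant independent of $N$, for up to $O(N^2)$ initial phonons.

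## I. Introduction

A quantum battery stores energy in the levels of a quantum system. Its useful charge is the ergotropy, the largest work that a unitary operation can remove [1,2]. In 2018, D. Ferraro et al. introduced the Dicke battery, in which $N$ two-level systems share one bosonic charger, and found a charging time proportional to $N^{-1/2}$ when the charger holds $N$ quanta [3]. In 2019, G. M. Andolina et al. observed that the extractable fraction of the stored energy tends to one with growing $N$, a property called asymptotic freedom [4]. Later works studied charging by virtual photons [5], numerically optimized modulations [6], and the special "bound luminosity" state [7].

In 2025, J. Wen et al. proposed the Dicke-Ising battery, a trapped ion chain with power-law hopping that is coupled to a mechanical oscillator [8]. They solved it numerically for five ions and one oscillator state with a mean of 12 phonons. The maximal charging energy and ergotropy decreased once the coupling exceeded about $0.2\omega_c$. They concluded that the counter-rotating wave terms restrain the charging, and attributed the loss of ergotropy to the growth of the entropy.

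Three works of 2026 come closest to a general theory. K.-X. Yan et al. treated infinite-range interactions in the Holstein-Primakoff and mean-field approximations [9]. G. Watanabe et al. proved that the locked fraction of the energy is $O(1/N)$ for permutation-symmetric batteries without mutual interactions [10]. A. Jad and A. El Allati derived a speed limit for the noninteracting Dicke battery [11]. With coupling $\lambda$ per ion and $\bar n$ quanta, it states that a fraction $f$ of the full charge requires a time $t\ge\arcsin\sqrt f/(2\lambda\sqrt{\bar n})$. They proved it for a classical field. For a quantized charger they tested it numerically with two to five qubits.

It therefore remains to determine how much work a long interacting chain can receive from a quantized oscillator, and how quickly. The present paper answers both questions for the fast stage of the charging. We derive the charging curve for an arbitrary oscillator state and find that the conclusion of Ref. [8] is reversed for long chains. We extend the $O(1/N)$ law of Ref. [10] to interacting chains without permutation symmetry. We also prove a speed limit for the quantized charger. It shows that the bound of Ref. [11] is asymptotically correct for $\bar n\gg\sqrt N$, while for $\bar n\ll\sqrt N$ the optimal time is parametrically shorter.

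Some of the ideas have a long history. The linear instability of the strongly coupled Dicke model is well known [12]. Classical trajectories launched by quantum noise after a logarithmic delay are familiar from superfluorescence [13]. Mean-field limits of Dicke models have been proved for $\lambda\propto N^{-1/2}$ and fixed times [14]. Here the estimates must hold over a diverging number of instability times, starting from a correlated ground state.

Section II defines the model and collects the properties of its ground state. Section III presents the results with their proofs and interpretations, and Sec. IV concludes. No numerical simulation is used.

## II. Model and characterizing method

We set $\hbar=1$. Let $X=\sum_n\sigma_n^x$, and similarly $Y$ and $Z$. Let $Q=c+c^\dagger$ and $P=i(c^\dagger-c)$. The Hamiltonian of Ref. [8] is

$$
H=\omega_c c^\dagger c+H_a+\lambda QX,\qquad H_a=\omega_a\sum_n\sigma_n^+\sigma_n^-+V,\qquad V=\sum_{n<m}J_{nm}\sigma_n^x\sigma_m^x, \tag{1}
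$$

with $J_{nm}=J/|z_m-z_n|^p$. We allow any real symmetric couplings with $J_{nn}=0$ and

$$
\max_n\sum_m|J_{nm}|\le\kappa,\qquad \Lambda\equiv\sqrt{\omega_a^2+4\kappa^2}. \tag{2}
$$

The power law satisfies this uniformly in $N$ if $p>1$ and the ion spacing is bounded below. Otherwise $J$ must be rescaled with $N$. The parameters $\omega_a,\omega_c,\lambda>0$ and $\kappa$ are held fixed as $N$ grows, and $C$ denotes constants that depend only on these four.

The initial state is $\Psi=|\Phi\rangle_c\otimes|g\rangle_a$. Here $g$ is the ground state of $H_a$, and $\Phi$ is any pure state with finite mean phonon number $\bar n$. Every quadrature obeys

$$
\|(ce^{-i\phi}+c^\dagger e^{i\phi})\Phi\|\le q\equiv\sqrt{\bar n}+\sqrt{\bar n+1}.
$$

Let $e_0\le e_1\le\dots$ be the levels of $H_a$, and let $r_0\ge r_1\ge\dots$ be the eigenvalues of the reduced state $\varrho_a(t)$. The charging energy and the ergotropy are

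$$
E_c=\mathrm{Tr}[H_a\varrho_a]-e_0,\qquad E_e=E_c-\sum_kr_k(e_k-e_0). \tag{3}
$$

We need one pointwise property of $g$. Label the joint eigenstates of the $\sigma_n^x$ by $s\in\{\pm1\}^N$, and let $s^n$ be $s$ with the $n$th sign reversed. Choose the phases so that $\sigma_n^z|s\rangle=-|s^n\rangle$. By the Perron-Frobenius theorem, $g$ is unique and $g(s)>0$. Parity then gives $\langle X\rangle_g=\langle Y\rangle_g=0$.

Fix $n$ and put $\tilde g(s)=g(s^n)$. This function solves the eigenvalue equation of $g$ with $V(s)$ replaced by $V(s^n)$. Let $M\ge1$ be the maximum of $\tilde g/g$. Subtracting the two eigenvalue equations at a maximizing point $s$ gives

$$
\frac{\omega_a}{2}\sum_m(Mg-\tilde g)(s^m)=[V(s)-V(s^n)]\,\tilde g(s)\le2\kappa\,\tilde g(s).
$$

Every term of the sum is nonnegative, and the term $m=n$ equals $(M-1/M)\tilde g(s)$. Hence $M-1/M\le4\kappa/\omega_a$, and for all $s$ and $n$

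$$
\frac{\omega_a}{2}\left[\frac{g(s^n)}{g(s)}+\frac{g(s)}{g(s^n)}\right]\le\Lambda. \tag{4}
$$

The polarization $\mu=-\langle Z\rangle_g/N=N^{-1}\sum_{n,s}g(s)g(s^n)$ therefore lies between $\omega_a/\Lambda$ and $1$. The charging rate and the scaled time are

$$
\gamma=(4\lambda^2\omega_a\omega_c\,\mu N)^{1/4},\qquad \tau=\gamma t, \tag{5}
$$

so $\gamma$ is of order $N^{1/4}$. A prime on a function denotes $d/d\tau$.

To measure the ground-state fluctuations, define $W=\sum_{n\ne m}J_{nm}(-\sigma_n^z+i\sigma_n^y)\sigma_m^x$. Let $b\ge1$ be the smallest number such that

$$
\|Og\|\le b\sqrt N\quad\text{for}\quad O=X,\ Y,\ Z+\mu N,\ W/\omega_a,\ W^\dagger/\omega_a. \tag{6}
$$

We say that the fluctuations are *normal* if $b$ stays bounded as $N\to\infty$. Result 6 shows that this holds for every gapped chain.

Finally, let $I$ denote integration from $0$ to $\tau$, and put $G_j(\tau)=\sum_{k\ge0}\tau^{4k+j}/(4k+j)!\le e^\tau$. In particular $G_1=(\sinh\tau+\sin\tau)/2$ and $G_3=(\sinh\tau-\sin\tau)/2$. For a locally bounded function $y\ge0$, iteration gives

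$$
y\le\sum_{j=0}^3c_j\frac{\tau^j}{j!}+I^4y\quad\Longrightarrow\quad y\le\sum_{j=0}^3c_jG_j. \tag{7}
$$

## III. Results and their physical interpretations

The charging is governed by the angle $\theta$ through which the ions turn about the $x$ axis. Define it by

$$
\theta''''=\sin\theta,\qquad(\theta,\theta',\theta'',\theta''')\big|_{\tau=0}=(0,\alpha,0,\beta),\qquad\alpha=\frac{2\lambda Q}{\gamma},\quad\beta=-\frac{4\lambda^2\omega_cX}{\gamma^3}. \tag{8}
$$

The initial operators $Q$ and $X$ commute. In the state $\Psi$ they are independent random variables, and $\theta(\tau)$ is an ordinary function of them. Since $\theta=\alpha\tau+\beta\tau^3/6+I^4\sin\theta$, Eq. (7) shows that changing the data by $\delta\alpha$ and $\delta\beta$ changes the solution by

$$
|\delta\theta(\tau)|\le(|\delta\alpha|+|\delta\beta|)\,e^\tau. \tag{9}
$$

**Result 1 (charging law).** *For every $N$, every $\Phi$ and every $t\ge0$,*

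$$
\left|\frac{E_c(t)}{\mu N\omega_a}-\Big\langle\sin^2\frac{\theta(\tau)}2\Big\rangle_\Psi\right|\le R(\tau)\equiv C(1+\tau)^6\left[\frac{(b+q\tau^2)e^\tau}{N^{1/2}}+\frac{e^{2\tau}}{N^{3/4}}\right]+\frac{C\tau}{N^{1/4}}. \tag{10}
$$

For any fixed $L$, we call the times with $e^\tau\le1+LN^{1/4}/q$ the *charging window*. With normal fluctuations, $R=O(N^{-1/4}\ln^8N)$ in this window, uniformly over all oscillator states. For $q\le N^{1/4}$ this follows from $qe^\tau\le(1+L)N^{1/4}$. For larger $q$ it follows from $\tau\le LN^{1/4}/q$.

*Proof.* Put $\epsilon=N^{-1/4}$, $S_\pm=(-Z\pm iY)/(\mu N)$, $W_+=W$ and $W_-=W^\dagger$. Both $S_\pm$ and $W_\pm$ shift $X$ by $\pm2$. The exact Heisenberg equations are

$$
\begin{gathered}
\dot Q=\omega_cP,\qquad\dot P=-\omega_cQ-2\lambda X,\qquad\dot X=-\omega_aY,\\
\dot S_\pm=\pm2i\lambda QS_\pm\pm\frac{i(\omega_aX+2W_\pm)}{\mu N},\qquad\dot W_\pm=\pm2i\lambda QW_\pm+i[H_a,W_\pm].
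\end{gathered} \tag{11}
$$

By Eq. (2), $\|[H_a,W_\pm]\|\le CN$. All vectors to which $Q$ and $P$ are applied below lie in their common domain, which is preserved by the evolution and by Lipschitz phase factors.

Let $u(\tau)=2\lambda Q(t)/\gamma$, $\eta=\omega_c/\gamma$ and $K(\tau)=(1-\cos\eta\tau)/\eta^2$. The first line of Eq. (11) integrates to

$$
u(\tau)=\alpha\cos\eta\tau+\frac{2\lambda P(0)}{\gamma}\sin\eta\tau+\beta K(\tau)+\int_0^\tau K(\tau-\tau_1)\frac{S_+(\tau_1)-S_-(\tau_1)}{2i}\,d\tau_1. \tag{12}
$$

Let $U_\pm$ be the unitary solution of $U_\pm'=\pm iuU_\pm$ with $U_\pm(0)=1$. Explicitly, $U_\pm=e^{iHt}e^{-i(H\mp2\lambda Q)t}$. For a unit vector $\varphi$, Duhamel's formula with this propagator gives $\|W_\pm(t)\varphi\|\le\|W_\pm\varphi\|+CNt$. Likewise $\|X(t)\varphi\|\le\|X\varphi\|+CNt$. Applying the formula to $S_\pm$ yields

$$
\|[S_\pm(\tau)-U_\pm(\tau)]\varphi\|\le\|[S_\pm(0)-1]\varphi\|+\frac{C\epsilon\tau}{N}\big(\|X\varphi\|+\|W_\pm\varphi\|\big)+C\epsilon^2\tau^2. \tag{13}
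$$

Differentiating $U_\pm^\dagger e^{\pm i\theta}\varphi$ gives

$$
\|[U_\pm(\tau)-e^{\pm i\theta(\tau)}]\varphi\|\le\int_0^\tau\big\|[u(\tau_1)-\theta'(\tau_1)]\,e^{\pm i\theta(\tau_1)}\varphi\big\|\,d\tau_1. \tag{14}
$$

The right side involves a different vector, so we estimate a whole family of vectors at once. Fix a final scaled time $T$. Let $\mathcal C_k$ consist of the vectors $e^{iF}\Psi$ in which $F$ is a sum of at most $k$ terms $\pm\theta(\tau_j)$ with $\tau_j\le T$. By Eq. (9),

$$
|\partial_QF|\le Ck\epsilon e^T,\qquad|\partial_XF|\le Ck\epsilon^3e^T.
$$

We have $P=-2i\partial_Q$ and $S_\pm e^{iF(Q,X)}=e^{iF(Q,X\mp2)}S_\pm$, and the same shift rule holds for $W_\pm$. Thus, for $\varphi\in\mathcal C_k$,

$$
\begin{gathered}
\|Q\varphi\|\le q,\qquad\|P\varphi\|\le q+Ck\epsilon e^T,\qquad\|X\varphi\|+\|W_\pm\varphi\|\le Cb\sqrt N,\\
\|[S_\pm(0)-1]\varphi\|\le Cb\epsilon^2+Ck\epsilon^3e^T.
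\end{gathered} \tag{15}
$$

Let $a_k(\tau)$ be the supremum of $\|[S_\pm(\tau)-e^{\pm i\theta(\tau)}]\varphi\|$ over both signs and all $\varphi\in\mathcal C_k$. Subtract $\theta'=\alpha+\beta\tau^2/2+I^3\sin\theta$ from Eq. (12), and use $0\le K\le\tau^2/2$ and $|K-\tau^2/2|\le\eta^2\tau^4/24$. For $\varphi\in\mathcal C_{k+1}$ this gives

$$
\|[u(\tau)-\theta'(\tau)]\varphi\|\le C\big[q\epsilon^3\tau^2+q\epsilon^2\tau+(k+1)\epsilon^3e^T\tau+b\epsilon^3\tau^4+\epsilon^2\tau^5\big]+I^3a_{k+1}.
$$

Together with Eqs. (13)–(15), we obtain on $[0,T]$

$$
a_k\le R_1+(k+1)R_2+I^4a_{k+1},\qquad R_1=C\epsilon^2(1+T)^6(b+qT^2),\qquad R_2=C\epsilon^3(1+T)^2e^T.
$$

The coefficient of $I^4$ is exactly one, so errors are amplified at the same rate as the signal. Since $a_k\le1+2/\mu$ for all $k$, the inequality can be iterated indefinitely:

$$
a_0(T)\le\sum_{k\ge0}[R_1+(k+1)R_2]\frac{T^{4k}}{(4k)!}\le[R_1+(1+T)R_2]\,e^T.
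$$

Finally,

$$
\frac{E_c(t)}{\mu N\omega_a}=\frac{1-\mathrm{Re}\langle S_+(\tau)\rangle}{2}+\frac{\langle V(t)-V(0)\rangle}{\mu N\omega_a}. \tag{16}
$$

Because $V$ commutes with $QX$, we have $\|\dot V\|\le\kappa\omega_aN$. The last term is therefore at most $C\epsilon\tau$ in modulus, and Eq. (10) follows. ∎

The same law describes the ergotropy. The argument of Ref. [10] is not available here, because the hopping takes the chain out of the symmetric subspace. We compare the spectrum of $H_a$ with that of free ions instead.

**Result 2 (locked energy).** *For every $N$, every $\Phi$, every $t\ge0$ and all couplings obeying Eq. (2),*

$$
0\le E_c(t)-E_e(t)\le\Lambda\left[2+6\left(\frac{\sqrt{\bar n}}N+\lambda\min\Big\{t,\frac2{\omega_c}\Big\}\right)^2\right]. \tag{17}
$$

*Proof.* The lower bound follows from Eq. (3). For the upper bound, write a vector of the chain as $F(s)g(s)$. The standard ground-state transformation gives $H_a-e_0=\sum_nD_n$, where

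$$
\langle Fg|D_n|Fg\rangle=\frac{\omega_a}2\sum_{\{s,s^n\}}g(s)g(s^n)\,|F(s)-F(s^n)|^2
$$

and the sum runs over unordered pairs. On each pair, $D_n$ is a positive block of rank one whose norm is the left side of Eq. (4). Hence $0\le D_n\le\Lambda$. Moreover, $D_n$ annihilates $s_Ag$ whenever $n\notin A$, where $s_A=\prod_{m\in A}s_m$.

List the subsets $A_0,A_1,\dots$ of the ions by increasing size $w_k=|A_k|$. The first $d$ vectors $s_{A_k}g$ are linearly independent because $g>0$. The compression of $D_n$ to their span has rank at most the number of these sets that contain $n$. Its trace is at most $\Lambda$ times that number.

By Ky Fan's principle [15], the sum of the $d$ lowest eigenvalues of a Hermitian matrix is at most its trace on any $d$-dimensional subspace. Summing over $n$ gives

$$
\sum_{k<d}(e_k-e_0)\le\Lambda\sum_{k<d}w_k\qquad\text{for every }d. \tag{18}
$$

This is an equality for free ions. As the $r_k$ decrease, summation by parts yields $E_c-E_e\le\Lambda\sum_kr_kw_k$.

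If $w_k=3$, then $k\ge1+N+\binom N2\ge N^2/2$. If $4\le w_k\le N$, then $k\ge N^3/6$. In all cases $w_k\le2+6k/N^2$. The total state is pure, so the nonzero $r_k$ are also the eigenvalues of the oscillator's reduced state. This implies $\sum_kkr_k\le n_t\equiv\langle c^\dagger c\rangle_t$, and therefore $E_c-E_e\le\Lambda(2+6n_t/N^2)$.

It remains to bound $n_t$. The equation $\dot c=-i\omega_cc-i\lambda X$ gives $\sqrt{n_t}\le\sqrt{\bar n}+\lambda Nt$. Energy conservation reads

$$
\omega_cn_t+\lambda\langle QX\rangle_t+E_c=\omega_c\bar n. \tag{19}
$$

With $E_c\ge0$ and $|\langle QX\rangle_t|\le2N\sqrt{n_t}$, it gives $\sqrt{n_t}\le\sqrt{\bar n}+2\lambda N/\omega_c$. ∎

For $\bar n=O(N^2)$, the entanglement with the oscillator thus locks only a bounded amount of energy. This amount can be a large part of the charge of five ions, but it is a fraction $O(1/N)$ of any extensive charge.

We now determine the role of the counter-rotating wave terms. For small initial data, the solutions of Eq. (8) approach a single curve. Let $\vartheta(\tau)$ be the solution of $\vartheta''''=\sin\vartheta$ that behaves as $e^\tau+O(e^{3\tau})$ for $\tau\to-\infty$. It is constructed at large negative $\tau$ by iterating

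$$
\vartheta(\tau)=e^\tau-\int_{-\infty}^\tau G_3(\tau-\tau_1)\,[\vartheta(\tau_1)-\sin\vartheta(\tau_1)]\,d\tau_1, \tag{20}
$$

and is continued by the differential equation. Define the odd function $\Theta$ by $\Theta(e^\tau)=\vartheta(\tau)$.

Differentiation verifies the first integral $\vartheta'\vartheta'''=\tfrac12\vartheta''^2+1-\cos\vartheta$. The first three derivatives are positive at early times. While $\vartheta'''>0$, both $\vartheta'$ and $\vartheta''$ increase, so the first integral prevents $\vartheta'''$ from vanishing. Hence $\Theta$ is strictly increasing, and $\vartheta'$ increases to infinity. Using $0\le\vartheta-\sin\vartheta\le\vartheta^3/6$ and $\int_0^\infty G_3e^{-3\tau}d\tau=1/80$ in Eq. (20), we get

$$
z-\frac{z^3}{480}\le\Theta(z)\le z\qquad(z\ge0). \tag{21}
$$

**Result 3 (fixed oscillator state).** *Fix $\Phi$ and assume normal fluctuations. At the time $t=\gamma^{-1}[\ln(2\gamma/\lambda)+v]$, with $v$ fixed and $N\to\infty$,*

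$$
\frac{E_{c,e}(t)}{\mu N\omega_a}=\Big\langle\sin^2\frac{\Theta(\zeta e^v)}2\Big\rangle_\Psi+o(1),\qquad\zeta=Q-\sqrt{\frac{\omega_c}{\omega_a\mu N}}\,X. \tag{22}
$$

*The average tends to $0$ as $v\to-\infty$ and to $1/2$ as $v\to+\infty$, uniformly in $N$.*

*Proof.* Put $\rho=|\alpha|+|\beta|$ and $\xi=(\alpha+\beta)/4=\lambda\zeta/(2\gamma)$. We first show that

$$
|\theta(\tau)-\Theta(\xi e^\tau)|\le C_L\,\rho\qquad\text{whenever }\rho e^\tau\le L, \tag{23}
$$

where $C_L$ depends only on $L$. Both functions are bounded by $\rho e^\tau$, so their difference $\delta$ obeys $|\delta''''-\delta|\le\rho^2e^{2\tau}|\delta|$. By Eq. (20), its initial data are $(-\xi,\alpha-\xi,-\xi,\beta-\xi)+O(\rho^3)$.

For the equation $y''''=y$, the coefficient of $e^\tau$ is the mean of the four initial data, which is $O(\rho^3)$ here. The other three modes are bounded and have coefficients $O(\rho)$. Therefore

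$$
|\delta(\tau)|\le C_L\rho+\int_0^\tau e^{\tau-\tau_1}\rho^2e^{2\tau_1}|\delta(\tau_1)|\,d\tau_1\le C_L\rho+L\int_0^\tau\rho e^{\tau_1}|\delta(\tau_1)|\,d\tau_1,
$$

and Gronwall's inequality proves Eq. (23).

The stated time lies in a charging window, and $\xi e^\tau=\zeta e^v$ there. In probability, $\rho$ tends to zero and $\rho e^\tau$ is bounded. Equation (22) now follows from Eq. (23) and Results 1 and 2. The limit $v\to-\infty$ follows from $|\Theta(z)|\le|z|$.

For the other limit, substitute $z=e^\tau$ and split the integral at $\tau=\ln x-a$. The second mean value theorem gives, for any $a>0$,

$$
\left|\int_0^x\cos\Theta(z)\,dz\right|\le xe^{-a}+\frac{2x}{\vartheta'(\ln x-a)}.
$$

The integral is thus $o(x)$. It follows that $\int w(x)\cos\Theta(xe^v)\,dx\to0$ for step functions $w$, and hence for every integrable $w$, uniformly under bounded translations. Now $Q$ has a fixed probability density, and $\zeta-Q$ is an independent shift of bounded variance. So $\langle\cos\Theta(\zeta e^v)\rangle\to0$ uniformly in $N$. ∎

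This result applies to the vacuum and to the state $\sqrt{0.6}\,|10\rangle+\sqrt{0.4}\,|15\rangle$ of Ref. [8]. For every $\lambda>0$ it gives

$$
\sup_tE_e(t)\ge\left(\tfrac12-o(1)\right)\mu N\omega_a. \tag{24}
$$

An extensive ergotropy appears after a time of order $N^{-1/4}\ln N$, which corresponds to an average power of order $N^{5/4}/\ln N$. The variable $\zeta$ does not contain $\lambda$. In a long chain the coupling therefore sets the time scale of the curve, and its height no longer decreases with $\lambda$.

Suppose instead that the counter-rotating parts of $QX$ and $V$ are dropped, with $\kappa<\omega_a$. The ground state is then unexcited and the total number of excitations is conserved, so $E_c\le(\omega_a+\kappa)\bar n$ at all times. The counter-rotating terms thus raise the ergotropy from order one to order $N$.

We next ask how fast any protocol can be. Put $\chi^2=\omega_c\langle X^2\rangle_g/(\omega_a\mu N)$ and

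$$
\Xi(\tau)=\frac\lambda\gamma\big[q(\sinh\tau+\sin\tau)+\chi(\sinh\tau-\sin\tau)\big]. \tag{25}
$$

**Result 4 (speed limit).** *For every $\Phi$ and every piecewise continuous modulation with $|\lambda(t)|\le\lambda$,*

$$
\frac{E_e(t)}{\mu N\omega_a}\le\frac{E_c(t)}{\mu N\omega_a}\le\sin^2\frac{\min\{\Xi(\tau),\pi\}}2+R(\tau). \tag{26}
$$

*For $J_{nm}=0$, where $\mu=1$ and $\chi^2=\omega_c/\omega_a$, the inequality holds without the term $R$, for all $N$, $\lambda$ and $\bar n$.*

*Proof.* Let $\ell=I\|u\Psi\|$. Solving the oscillator equation and using $|\sin x|\le|x|$ gives

$$
\|Q(t)\Psi\|\le q+2\lambda\omega_c\int_0^t(t-t_1)\|X(t_1)\Psi\|\,dt_1. \tag{27}
$$

The propagators $U_\pm$ are now generated by $\pm u\lambda(t)/\lambda$, and Eq. (13) is unchanged. For $\tau\le T$ it gives $\|(S_\pm-U_\pm)\Psi\|\le R_0\equiv Cb\epsilon^2(1+T)^2$.

The vector $U_\pm^\dagger\Psi$ traces a path of length at most $\ell$ on the unit sphere. Hence $\|(U_\pm-1)\Psi\|\le\ell$ and $\mathrm{Re}\langle U_\pm\rangle\ge\cos\min\{\ell,\pi\}$. The first inequality gives $\|Y(t)\Psi\|\le\mu N(\ell+R_0)$. Combining this with $\dot X=-\omega_aY$ and Eq. (27), we obtain

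$$
\ell\le\frac{2\lambda}\gamma\Big(q\tau+\chi\frac{\tau^3}6\Big)+I^4(\ell+R_0). \tag{28}
$$

By Eq. (7), $\ell\le\Xi+R_0e^\tau$. The second inequality and Eq. (16) then prove Eq. (26).

For $J_{nm}=0$ we have $\ddot X+\omega_a^2X=2\lambda(t)\omega_aZQ$, and therefore

$$
\|X(t)\Psi\|\le\sqrt N+2\lambda\omega_aN\int_0^t(t-t_1)\|Q(t_1)\Psi\|\,dt_1.
$$

With Eq. (27), this yields Eq. (28) with $R_0=0$. Thus $\ell\le\Xi$.

By symmetry, $f=E_c/(N\omega_a)$ is the excitation probability of the first ion. Let $\psi_\uparrow$ and $\psi_\downarrow$ be the components of the evolved state with this ion excited and unexcited, and put $y=|\langle\psi_\uparrow|Q|\psi_\downarrow\rangle|$. Then $|\dot f|\le2\lambda y$. The Cauchy-Schwarz inequality gives $y^2\le f\|Q\psi_\downarrow\|^2$ and $y^2\le(1-f)\|Q\psi_\uparrow\|^2$. Adding these with weights $1-f$ and $f$ gives $y^2\le f(1-f)\|Q(t)\Psi\|^2$. Integration yields $2\arcsin\sqrt f\le\ell\le\Xi$. ∎

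A single quench saturates this limit. For a target fraction $0<f\le1$, put $\theta_f=2\arcsin\sqrt f$ and $z_f=\Theta^{-1}(\theta_f)$.

**Result 5 (complete and time-optimal charging).** *Assume normal fluctuations. Let $\Phi$ be the coherent state of real amplitude $\sqrt{\bar n}$, where $\bar n\to\infty$ at any rate with $\bar n=O(N^2)$, and keep the coupling constant. Then $E_e=(1-o(1))\mu N\omega_a$ at some time in a charging window. The fraction $f+o(1)$ of this value is reached at*

$$
t_f=\begin{cases}\dfrac{\theta_f}{4\lambda\sqrt{\bar n}},&\bar n/\sqrt N\to\infty,\\[3mm]\dfrac1\gamma\ln\dfrac{z_f\,\gamma}{\lambda\sqrt{\bar n}},&\bar n/\sqrt N\to0.\end{cases} \tag{29}
$$

*For large $N$, no state with mean phonon number at most $\bar n$, under any modulation $|\lambda(t)|\le\lambda$, reaches this fraction before $(1-o(1))t_f$ in the first case, or before $t_f-0.022/\gamma$ in the second.*

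*Proof.* Both times lie in a charging window, and $Q/(2\sqrt{\bar n})\to1$ in probability. By Results 1 and 2, it suffices to follow $\theta$.

In the first case $\tau\to0$ and $|\theta-\alpha\tau|\le|\beta|\tau^3/6+\tau^4/24$, so $\theta\to\theta_f$ at $t_f$. For $t\le t_f$ we have $\Xi=4\lambda\sqrt{\bar n}\,t+o(1)$, and Result 4 gives the optimality.

In the second case $\rho\to0$ and $\xi e^\tau\to z_f$ at $t_f$, so Eq. (23) gives $\theta\to\theta_f$. For $t\le t_f$ we have $\Xi=\lambda\sqrt{\bar n}\,e^\tau/\gamma+o(1)$. By Result 4, another protocol can gain at most $\gamma^{-1}[\ln(z_f/\theta_f)+o(1)]$. Equation (21) gives $\Theta(3.22)>\pi$, so $z_f<3.22$. It then gives $\ln(z_f/\theta_f)\le-\ln(1-z_f^2/480)<0.022$.

In the remaining case, we may pass to a subsequence on which $\alpha\to\alpha_0\in(0,\infty)$ and $\beta\to0$ in probability. The limiting solution satisfies $\theta\ge\alpha_0\tau$ until it reaches $\pi$. It therefore reaches $\pi$ by $\tau=\pi/\alpha_0$. ∎

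The first line of Eq. (29) coincides with the classical-field bound of Ref. [11]. The ratio of the second line to that bound tends to zero, so the classical-field bound cannot hold for all $N$ and $\bar n$. Physically, the tilted ions push the oscillator, whose displacement then tilts them faster. A seed of only $\ln N$ phonons is enough to invert the whole chain. At complete inversion, the collective flip $\prod_n\sigma_n^x$ reverses $Z$, preserves $V$, and extracts $(1-o(1))\mu N\omega_a$. The conclusion therefore also holds when only collective extraction is allowed, as in Ref. [11].

What limits the charge is the spread of the initial quadrature. For a Fock state with $\bar n\gg\sqrt N$ and $t=z/(4\lambda\sqrt{\bar n})$, the first case above gives $\theta=2\lambda Qt+o(1)$. The average $\langle\cos2\lambda Qt\rangle=e^{-2\lambda^2t^2}L_{\bar n}(4\lambda^2t^2)$, with $L_{\bar n}$ the Laguerre polynomial, tends to the Bessel function $\mathcal J_0(z)$. The charged fraction is then $[1-\mathcal J_0(z)]/2$, whose maximum is about $0.70$.

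The hopping strength and its exponent enter the limiting curves only through $\mu$ and the distribution of $X$. The ground energy is concave in $\omega_a$, so $\mu$ does not decrease with $\omega_a$. For fixed positions and $p$, it depends only on $J/\omega_a$. The largest charge available in the window, $\mu N\omega_a$, is therefore nonincreasing in $J>0$, but it never falls below $N\omega_a^2/\Lambda$. It remains to give conditions for normal fluctuations.

**Result 6 (normal fluctuations).** *The gap $\Delta=e_1-e_0$ controls the fluctuations through $b^2\le1+C/\Delta$. If $\kappa\le\omega_a/10$, then $\Delta>\omega_a/2$ for every $N$ and every pattern of couplings.*

*Proof.* Each operator $O$ in Eq. (6) has zero mean. For $W$ this follows from $\langle[H_a,S_+]\rangle_g=0$ and $\langle X\rangle_g=0$. Hence

$$
\Delta\big(\|Og\|^2+\|O^\dagger g\|^2\big)\le\langle[O^\dagger,[H_a,O]]\rangle_g\le CN.
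$$

The last step holds because $O$ and $H_a$ are sums of one- and two-ion terms with bounded total strength at each ion.

For the gap we adapt the expansion of Kirkwood and Thomas [16]. For $F=\sum_A\hat F_As_A$, let $F_n$ be the part with $n\in A$, and put $|F|=\sum_A|\hat F_A|$ and $|F|_j=|F_j|$. These norms obey $|FG|\le|F||G|$ and $|FG|_j\le|F|_j|G|+|F||G|_j$.

Take $h$ without a constant term. Since $h(s^n)-h(s)=-2h_n(s)$, the function $e^h$ is an eigenvector exactly when

$$
|A|\,\hat h_A=\hat B_A\quad(A\ne\emptyset),\qquad B=-\frac V{\omega_a}+\frac12\sum_n\big(e^{-2h_n}-1+2h_n\big).
$$

Consider the compact convex set on which $\sum_n|h_n|_j=\sum_{A\ni j}|A||\hat h_A|\le1/5$ for all $j$. On this set $|h_n|\le1/5$, and expanding the exponential gives

$$
|B|_j\le\frac{\kappa}{\omega_a}+\frac{e^{2/5}-1}{5}<\frac15.
$$

Brouwer's theorem supplies a solution in the set. The eigenvector $e^h$ is positive, so it is the ground state.

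The first excited state $Fg$, with $F$ nonconstant, satisfies $\Delta F=\omega_a\sum_ne^{-2h_n}F_n$. Comparing the nonconstant coefficients and summing their moduli gives

$$
(\omega_a-\Delta)\sum_A|A||\hat F_A|\le\omega_a(e^{2/5}-1)\sum_A|A||\hat F_A|.
$$

Thus $\Delta\ge(2-e^{2/5})\omega_a>\omega_a/2$. ∎

For uniform nearest-neighbor hopping, the gap stays open throughout the paramagnetic phase $|J_{n,n+1}|<\omega_a/2$ [17], so all the results apply there. We have not proved normal fluctuations in the ordered or critical regimes. Results 1, 2 and 4 remain valid in those regimes, but $R$ need not be small.

Several points matter for an implementation. By Eq. (19), switching off the coupling costs the work $-\lambda\langle QX\rangle_t\ge E_c-\omega_c\bar n$. With few phonons, the stored energy is therefore paid for by the switch, and the oscillator acts as a seed and a mediator. The coupling per ion is fixed, as in Refs. [3,8], so the superlinear power is a collective effect and does not by itself signal a quantum advantage [18]. The constant $C$ has not been optimized, and the asymptotic statements neither reproduce nor contradict the five-ion curves of Ref. [8]. Dissipation and the value of the charge at times of order $1/\omega_a$ are not treated.

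## IV. Conclusion

We have derived the fast charging law of the Dicke-Ising battery for long chains with normal fluctuations, with an error that vanishes uniformly over all oscillator states. The counter-rotating wave terms turn a bounded charge into an extensive one, and a weak coherent seed inverts the chain completely. The optimal charging time crosses over from an inverse square root of the phonon number to a logarithm at $\bar n\sim\sqrt N$. On either side of the crossover, no modulation of the coupling improves on a single quench at leading order. For noninteracting ions, the speed limit is explicit at every finite size and occupation. For any hopping of bounded total strength and $\bar n=O(N^2)$, all but a bounded part of the stored energy is extractable at all times.
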